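# Generic ranks of convolution powers on abelian varieties: rationality and exact growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krämer proved that the generic ranks of the convolution powers, and of the symmetric convolution powers, of a clean semisimple perverse sheaf on a complex abelian variety have rational generating series, provided the cohomology jump locus is finite. We remove this hypothesis. We also determine the exact order of the pole of both series, which is new even for finite jump loci. More generally, we show that on the whole Tannakian category the generic rank is the trace of a single Casimir element.

## 1. Introduction

Let $A$ be a complex abelian variety of dimension $g\ge1$. A simple perverse sheaf on $A$ has Euler characteristic $\chi\geq 0$, and is *negligible* if $\chi=0$. A semisimple perverse sheaf is *clean* if it has no negligible summand. Clean semisimple perverse sheaves form a Tannakian category, whose product $P\circ Q$ is the convolution $P*Q$ with its negligible summands removed [KW].

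Write $P^n$, $S^nP$ and $S^\alpha P$ for the powers, symmetric powers and Schur functors in this category. Write $\operatorname{rk}P$ for the generic rank of $\mathcal H^{-g}(P)$, and put
$$Z_P(t)=\sum_{n\ge1}\operatorname{rk}(P^n)\,t^n,\qquad \tilde Z_P(t)=\sum_{n\ge1}\operatorname{rk}(S^nP)\,t^n .$$
The *spectrum* of $P$ is the set of rank one local systems $L$ with $H^j(A,P\otimes L)\ne0$ for some $j\neq0$.

### Previous results

To my knowledge, the best result on these series is the following.

**Theorem (Krämer [Kr1, Theorem 1.1]).** *Let $P$ be clean and semisimple with finite spectrum, and let $\chi=\chi(P)$. Then*
$$Z_P(t)=\frac{t f_P(t)}{(1-\chi t)^{g+1}},\qquad \tilde Z_P(t)=\frac{t\tilde f_P(t)}{(1-t)^{2g+\chi}},\tag{1}$$
*where $f_P,\tilde f_P\in\mathbb Z[t]$ have degrees at most $g-1$ and $2g-2$, and $\tilde f_P(t)=t^{2g-2}\tilde f_P(1/t)$.*

Under the same hypothesis, [Kr1] gives explicit formulae for the numerators and for $\operatorname{rk}S^\alpha P$. Two questions remain.

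First, the hypothesis excludes natural examples. If a smooth subvariety $X\subset A$ of dimension at least $2$ maps onto a curve of geometric genus at least $2$ in a quotient of $A$, then $\mathbb C_X[\dim X]$ has infinite spectrum.

Second, the numerators in (1) are obtained as differences of a Chern class term and a negligible term. It is not shown that they are nonzero at the pole, so in general (1) gives only upper bounds for the growth of the ranks.

The later theory of clean characteristic cycles [Kr2] applies to arbitrary spectrum. However, it discards the zero section, whose multiplicity is the generic rank.

### New results

Call $P$ *degenerate* if its support lies in finitely many translates of a proper abelian subvariety. In that case the same holds for all $P^n$, so $Z_P=\tilde Z_P=0$. In the next three statements, $P\neq0$ is **any** clean semisimple perverse sheaf and $\chi=\chi(P)$.

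**Theorem A.**

1. *There are integers $d_k,\tilde d_k$ such that*
$$Z_P(t)=\sum_{k=1}^g\frac{d_k\,t^k}{(1-\chi t)^{k+1}},\qquad \tilde Z_P(t)=\sum_{k=1}^g\frac{\tilde d_k\,t^k}{(1-t)^{2k+\chi}} .$$
*In particular, all conclusions of Krämer's theorem hold with no hypothesis on the spectrum.*

2. *If $P$ is nondegenerate, then $d_g\ge1$ and $\tilde d_g\ge1$. Thus the poles in (1) have order exactly $g+1$ and $2g+\chi$, and*
$$\operatorname{rk}(P^n)\sim \frac{d_g}{g!}\,n^g\chi^{n-g},\qquad \operatorname{rk}(S^nP)\sim\frac{\tilde d_g}{(2g+\chi-1)!}\,n^{2g+\chi-1}.$$

Let $G$ be the Tannaka group of $P$. It is reductive and possibly disconnected. Let $\mathfrak g$ be its Lie algebra, $\mathfrak t$ a Cartan subalgebra, and $\varrho$ half the sum of the positive roots. Each representation $W$ of $G$ corresponds to a clean semisimple perverse sheaf $P_W$.

**Theorem B.** *There is an element $z\in U(\mathfrak g)^G$ of order at most $2g$ such that $\operatorname{rk}P_W=\operatorname{tr}(z\mid W)$ for all $W$. There is an even, Weyl-invariant polynomial $\Phi$ on $\mathfrak t^*$ of degree at most $2g$ such that*
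$$\operatorname{rk}P_W=\dim W\cdot\Phi(\lambda+\varrho)$$
*whenever $W$ is irreducible and $\lambda$ is a highest weight of $W|_{G^0}$. If $P$ is nondegenerate, then $\deg\Phi=2g$.*

*Each Betti number $W\mapsto\dim H^j(A,P_W\otimes L)$, for $L$ a rank one local system, is likewise the trace of an element of $U(\mathfrak g)^G$ of order at most $2g-2$.*

**Corollary C.**

1. *For every partition $\alpha$ one has $\operatorname{rk}S^\alpha P=\sum_{1\le|\beta|\le g}m_{\alpha\beta}\operatorname{rk}S^\beta P$, where the $m_{\alpha\beta}\in\mathbb Q$ depend only on $\alpha,\beta,g,\chi$.*

2. *If $P$ is nondegenerate, then $S^nP$ has support $A$ for all but at most $g-1$ integers $n\ge1$.*

The bounds $\tilde d_g\ge1$ and $g-1$ are sharp. Indeed, a curve of genus $g\ge2$ in its Jacobian has $\tilde Z_P=t^g/(1-t)^{2g+\chi}$ by [Kr1, Theorem 1.4].

### Method

The use of Chern–MacPherson classes, Adams operations and the variable $s=2-x-x^{-1}$ comes from [Kr1]. For infinite spectrum, negligible summands can come from many quotients of $A$. We isolate them by a truncation recursion, in the spirit of the recursion for Kazhdan–Lusztig polynomials. We show that this recursion respects a variant of Grothendieck's $\gamma$-filtration (§§3–4), which gives rationality (§5).

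Carrying the recursion one step further along the filtration gives two exact identities (§6). In one of them all negligible contributions have the same sign. This rules out cancellation at the pole (§7).

## 2. Recollections

In §§2–4 we allow $g=0$. We use the following known results.

**(K1)** The decomposition theorem and the relative hard Lefschetz theorem hold for semisimple perverse sheaves and projective morphisms [Sa, Mo].

**(K2)** Convolution makes $D^b_c(A)$ a rigid symmetric monoidal category, with dual $K^\vee=[-1]^*\mathbb DK$. Twists by rank one local systems and direct images under homomorphisms are symmetric monoidal and preserve $\chi$. Complexes whose perverse constituents are all negligible form a tensor ideal. For perverse $P,Q$, all constituents of ${}^pH^i(P*Q)$ with $i\ne0$ are negligible.

A clean semisimple $P$ generates under $\circ$ a category $\operatorname{Rep}(G)$ with $G$ reductive. Here $P$ corresponds to a faithful representation, and $\dim W=\chi(P_W)$. See [KW].

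**(K3)** Let $P$ be perverse and $\pi:A\to A'$ a quotient by an abelian subvariety. For a general rank one local system $L$, one has $H^j(A,P\otimes L)=0$ for $j\neq0$, and $R\pi_*(P\otimes L)$ is perverse [KW, Theorems 1.1 and 2.1].

**(K4)** Every simple perverse sheaf has the form $L\otimes\pi^*Q[\dim B]$. Here $B$ is an abelian subvariety (possibly zero), $\pi:A\to A/B$ is the quotient map, $L$ is a rank one local system, and $Q$ is simple with $\chi(Q)>0$. See [We] and [Sch, Corollary 5.2].

### Grothendieck rings

To a semisimple complex $K$ attach the class $\sum_i(-x)^i[{}^pH^iK]$ in the free $\mathbb C[x^{\pm1}]$-module on the simple perverse sheaves. Convolution makes this module a ring. The Adams operation
$$\psi[K]=[\operatorname{Sym}^2K]-[\Lambda^2K],$$
formed with respect to $*$, defines a $\mathbb C$-algebra endomorphism with $\psi(x)=x^2$. Put
$$s=2-x-x^{-1},\qquad\text{so that}\qquad \psi(s)=4s-s^2,\quad s^\vee=s,\quad\chi(s)=0.$$

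Let $\mathcal R(A)$ be the $\mathbb C[s]$-span of the simple perverse sheaves. By (K1), these spans are stable under convolution and under direct images by homomorphisms. They are also stable under $\psi$: apply hard Lefschetz with an ample class on $A\times A$ that is invariant under exchanging the factors.

Let $R(A)$ be the $\mathbb C$-span of the clean simple perverse sheaves, with product $\circ$. By (K2), discarding negligible summands is a surjective ring homomorphism
$$\operatorname{cl}:\mathcal R(A)\to R(A)[s],$$
and $\chi,\psi,\vee$ descend along it. Let $\sigma:R(A)[s]\to\mathcal R(A)$ be the $\mathbb C[s]$-linear section that sends a clean sheaf to itself. In general $\sigma$ is not multiplicative.

The ring $R(A)$ is the directed union of the rings $R(G)=\mathbb C[G]^G$, where $G$ runs over the Tannaka groups in (K2). On class functions,
$$\chi(f)=f(1),\qquad(\psi f)(h)=f(h^2),\qquad f^\vee(h)=f(h^{-1}).$$

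### Characteristic classes

Let $\gamma_i(K)\in H_{2i}(A,\mathbb C)$ be $(-1)^i$ times the $i$-dimensional Chern–MacPherson class of the stalkwise Euler characteristic of $K$. Put $\gamma_i=0$ for $i<0$. These classes commute with direct images. They are unchanged by rank one twists and by $\vee$, and they vanish on multiples of $s$.

**(K5)** The map $\gamma=\sum_i\gamma_i$ is a ring homomorphism from $\mathcal R(A)$ to $H_{2\bullet}(A,\mathbb C)$ with the Pontryagin product $*$. One has $\gamma_0=\chi$ and $\gamma_i\psi=4^i\gamma_i$. For perverse $Q$ one has $\gamma_g(Q)=\operatorname{rk}(Q)[A]$. Up to the Fourier transform, these are [Kr1, Lemmas 4.1, 4.2 and formula (4.3.1)]; the last formula rests on [CMSSY].

**(K6)** By Sabbah's formula (see [AMSS, Theorem 2.1]), $\gamma(K)$ is the Segre class of the characteristic cycle $CC(K)=\sum_Zm_Z\Lambda_Z$. Thus for $0\le i<g$,
$$\gamma_i(K)=\sum_{Z\ne A}m_Z\,\operatorname{pr}_*\big(H^{g-1-i}\cap[\mathbb P\Lambda_Z]\big).\tag{2}$$
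Here $\operatorname{pr}$ is the projection to $A$, and $H$ is the pullback of the hyperplane class under the Gauss map $\mathbb P\Lambda_Z\to\mathbb PH^0(A,\Omega^1)$.

For perverse $K$ all $m_Z$ are nonnegative, so every $\gamma_i(K)$ is the class of an effective cycle, possibly zero. Segre classes commute with flat pullback. Hence, for a quotient $\pi:A\to A/B$ with $c=\dim B$,
$$\gamma_i(L\otimes\pi^*K[c])=\pi^*\gamma_{i-c}(K).\tag{3}$$

## 3. A filtration

Let $\mathcal S$ be any of the rings above, with its operations $\chi,\psi,\vee$. Let $I=\ker\chi$, and let $J$ be the ideal generated by all $f-f^\vee$. Put $q_k(X)=\prod_{j=0}^{k-1}(X-4^j)$ and
$$F^k\mathcal S=J+I^k+q_k(\psi)\mathcal S\quad(k\ge1),\qquad F^k\mathcal S=\mathcal S\quad(k\le0).$$
A homomorphism compatible with $\chi,\psi,\vee$ maps $F^k$ into $F^k$. If it is surjective, it maps $F^k$ onto $F^k$. Since $\gamma(J)=0$, (K5) gives
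$$\gamma_i(F^k\mathcal R(A))=0\qquad(i<k).\tag{4}$$

For a reductive group $G$, let $\mathcal E(G)$ be the quotient of $\mathbb C[\mathfrak g]^G$ by the ideal generated by the invariants of odd degree. For $f\in R(G)$, let $\operatorname{ch}_j(f)\in\mathcal E(G)$ be the class of the degree $2j$ Taylor term of $f\circ\exp$.

**Lemma 1.** *$F^kR(G)=\{f:\operatorname{ch}_j(f)=0\text{ for all }j<k\}$.*

*Proof.* We may assume $k\geq1$. The map $\sum_j\operatorname{ch}_j$ is multiplicative and kills $J$. Moreover $\operatorname{ch}_0=\chi$ and $\operatorname{ch}_j\psi=4^j\operatorname{ch}_j$. This gives the inclusion $\subset$.

Let $\mathfrak m\subset\mathbb C[G]$ be the ideal of the identity, and put $M^n=(\mathfrak m^n)^G$. By reductivity, Taylor expansion identifies $R(G)/M^n$ with $\mathbb C[\mathfrak g]^G$ modulo degrees $\ge n$. The image of $J$ is the ideal generated by the odd invariants. So the right side of the lemma is $J+M^{2k}$, and it remains to show $M^{2k}\subset F^k$.

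The algebra $\bigoplus_nM^n=(\bigoplus_n\mathfrak m^n)^G$ is finitely generated by Hilbert's theorem. Hence $M^n\subset I^k$ for large $n$. On $M^{2k}/M^n$ the eigenvalues of $\psi$ are of the form $2^j$ with $j\ge2k$, so $q_k(\psi)$ is invertible there. Therefore $M^{2k}\subset q_k(\psi)R(G)+I^k$. ∎

**Lemma 2.** *On $R(A)$ and on $R(A)[s]$, the $F^k$ form a decreasing filtration by ideals, with*
$$F^1=I,\qquad F^kF^l\subset F^{k+l},\qquad(\psi-4^k)F^k\subset F^{k+1}.$$
*Moreover*
$$F^k(R(A)[s])=\bigoplus_{j\ge0}s^jF^{k-j}R(A).\tag{5}$$

*Proof.* The definition of $F^k$ commutes with directed unions, so we may replace $R(A)$ by $R(G)$. Identify $R(G)[s]$ with $R(G\times SL_2)$ via $s=2-[\mathbb C^2]$. This is compatible with $\chi,\psi,\vee$. The first assertions then follow from Lemma 1.

We have $\mathcal E(G\times SL_2)=\mathcal E(G)[v]$ for a quadratic invariant $v$, and $s$ has Taylor expansion $v+O(v^2)$. Consider $\sum_j s^jw_j$ with $w_j\in R(G)$. If $m$ is minimal such that some $\operatorname{ch}_{m-j}(w_j)$ is nonzero, then the lowest term of the expansion of $\sum_j s^jw_j$ is $\sum_jv^j\operatorname{ch}_{m-j}(w_j)\ne0$. Together with Lemma 1 this proves (5). ∎

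## 4. The negligible summands

A *datum* on $A$ is a pair $T=(B_T,L_T)$, consisting of an abelian subvariety and a rank one local system on $A$. Put $c_T=\dim B_T$, and let $\pi_T:A\to A_T=A/B_T$ be the quotient map. Define $\mathbb C[s]$-linear maps
$$\begin{aligned}
\iota_T&:\mathcal R(A_T)\to\mathcal R(A),& K&\mapsto L_T\otimes\pi_T^*K[c_T],\\
\rho_T&:\mathcal R(A)\to R(A_T)[s],& K&\mapsto\operatorname{cl}\big(R\pi_{T*}(K\otimes L_T^{-1})\big).
\end{aligned}$$
By (K2), $\rho_T$ is a ring homomorphism compatible with $\chi,\psi,\vee$. In particular it preserves $F^\bullet$.

Write $U\le T$ if $B_U\subset B_T$ and $L_U|_{B_U}\cong L_T|_{B_U}$. In that case $L_T=L_U\otimes\pi_U^*M$ for a local system $M$ on $A_U$, and $T/U=(B_T/B_U,M)$ is a datum on $A_U$.

Call $U$ and $T$ equivalent if $U\le T\le U$. Sums over data run over a chosen set of representatives, which contains $0=(0,\mathbb C_A)$ and is otherwise arbitrary. Among representatives, $U<T$ implies $c_U<c_T$.

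**Lemma 3.**

(a) *If $U\le T$, then $\rho_T\iota_U=s^{c_U}\rho_{T/U}$. Otherwise $\rho_T\iota_U=0$.*

(b) *Let $c_T>0$ and $w\in R(A)$. Then $\rho_T\sigma w$ has degree less than $c_T$ in $s$. Denote its coefficient of $s^{c_T-1}$ by $D_Tw\in R(A_T)$. If $w$ is the class of a clean semisimple perverse sheaf, then so is $D_Tw$.*

*Proof.* (a) Let $Q$ be a simple perverse sheaf on $A_U$, and put $K=\iota_U(Q)\otimes L_T^{-1}$.

Suppose $B_U\not\subset B_T$. The isomorphism class of $R\pi_{T*}K$ is invariant under translation by the nonzero abelian variety $\pi_T(B_U)$. A divisible group acts trivially on any finite set, so each simple summand is invariant as well. The stalkwise Euler characteristic of such a summand is constant on the cosets of $\pi_T(B_U)$, so the summand has $\chi=0$. Thus $\rho_T\iota_UQ=0$.

Suppose $B_U\subset B_T$. The projection formula gives
$$R\pi_{U*}K=Q\otimes R\pi_{U*}(L_U\otimes L_T^{-1})[c_U].$$
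This vanishes unless $U\le T$. If $U\le T$, its class is that of $Q\otimes M^{-1}\otimes H^\bullet(B_U)[c_U]$. The last factor has class $(-x)^{-c_U}(1-x)^{2c_U}=s^{c_U}$. Pushing forward to $A_T$ gives (a).

(b) Let $Q$ be clean and semisimple. Put $K=Q\otimes L_T^{-1}$, $\pi=\pi_T$ and $c=c_T$. The perverse cohomology of $R\pi_*K$ lies in degrees $[-c,c]$ by [BBD, 4.2.4]. For every simple perverse sheaf $Q'$ on $A_T$, adjunction therefore gives
$$\operatorname{Hom}(Q',{}^pH^{-c}R\pi_*K)=\operatorname{Hom}(\pi^*Q'[c],K).$$
This is zero, since $\pi^*Q'[c]$ is negligible and $K$ is clean. So ${}^pH^{-c}R\pi_*K=0$, and ${}^pH^{c}R\pi_*K=0$ by (K1).

The highest term of $s^j$ is $(-x)^j$. Hence $\rho_T\sigma Q$ has degree less than $c$, and $D_TQ$ is the clean part of ${}^pH^{c-1}R\pi_*K$. ∎

By (K4), every $K\in\mathcal R(A)$ can be written as a finite sum
$$K=\sigma w+\sum_{T\ne0}\iota_T\sigma N_T,\qquad w=\operatorname{cl}K,\quad N_T\in R(A_T)[s].\tag{6}$$
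For $T\neq0$, applying $\rho_T$ and Lemma 3(a) gives the basic recursion
$$\rho_TK=\rho_T\sigma w+s^{c_T}N_T+\sum_{0<U<T}s^{c_U}\rho_{T/U}\,\sigma N_U.\tag{7}$$

**Proposition 4.** *Let $w\in F^k(R(A)[s])$. Then:*

(a) *$\rho_T\sigma w\in F^k$ for every datum $T$ with $c_T>0$;*

(b) *$\gamma_i(\sigma w)=0$ for $i<k$.*

*Proof.* We use induction on $\dim A$, for all $k$ at once. By (5) and $\mathbb C[s]$-linearity we may assume $w\in F^kR(A)$. Since $\operatorname{cl}$ is surjective, there is $K\in F^k\mathcal R(A)$ with $\operatorname{cl}K=w$. Decompose $K$ as in (6).

We claim that for every $T\ne0$,
$$\rho_T\sigma w\in F^k\qquad\text{and}\qquad N_T\in F^{k-c_T}.$$
We prove this by a second induction, on $c_T$. For $0<U<T$, the second induction gives $N_U\in F^{k-c_U}$. Part (a) on $A_U$ then gives $s^{c_U}\rho_{T/U}\sigma N_U\in F^k$. Also $\rho_TK\in F^k$. So (7) shows that
$$\rho_T\sigma w+s^{c_T}N_T\in F^k.$$
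By Lemma 3(b), the two summands involve disjoint sets of powers of $s$. The claim now follows from (5), and it contains (a).

For (b), equations (3) and (6) give
$$\gamma_i(\sigma w)=\gamma_i(K)-\sum_{T\ne0}\pi_T^*\gamma_{i-c_T}(\sigma N_T).$$
Let $i<k$. The first term vanishes by (4). The others vanish by the claim and by (b) on $A_T$. When $\dim A=0$ there are no data $T\neq0$, so the same argument starts the induction. ∎

Say that a linear form $\ell$ on $R(A)$ has *level at most $m$* if $\ell(F^{m+1})=0$. By Proposition 4(b) and (K5), the linear extension of $\operatorname{rk}$ satisfies:
$$\operatorname{rk}:R(A)\to\mathbb C\quad\text{has level at most }g.\tag{8}$$

## 5. Rationality and the trace formula

From now on $g\geq1$. Fix $P$, with Tannaka group $G$ and corresponding representation $V$ of dimension $\chi$. Put $y=[P]-\chi\in F^1R(A)$.

For an element of $G$ with eigenvalues $\xi_1,\dots,\xi_\chi$ on $V$, put $\zeta_j=\xi_j+\xi_j^{-1}-2$. A homogeneous symmetric polynomial of degree $k$ in the $\zeta_j$ is a regular class function vanishing to order at least $2k$ at the identity. It therefore lies in $F^k$. Define $b_k\in F^k$ by
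$$b(u)=\sum_{k\ge0}b_ku^k=\prod_j(1-u\zeta_j)^{-1/2}.$$
Then $b_0=1$, and $b_1=\frac12(y+y^\vee)\equiv y \pmod J$.

**Lemma 5.** *We have*
$$\sum_{n\ge0}[S^nP]\,t^n\equiv(1-t)^{-\chi}\,b\Big(\frac t{(1-t)^2}\Big)\pmod J,\tag{9}$$
$$\psi b_k\equiv4^kb_k+4^{k-1}\big((k+1)b_{k+1}-y\,b_k\big)\pmod{F^{k+2}}.\tag{10}$$

*Proof.* The left side of (9) is $\Sigma(t)=\prod_j(1-t\xi_j)^{-1}$. Since
$$(1-t\xi_j)(1-t\xi_j^{-1})=(1-t)^2-t\zeta_j,$$
the product $\Sigma\,\Sigma^\vee$ is the square of the right side. Modulo $J$ we have $\Sigma^\vee=\Sigma$. Over a $\mathbb Q$-algebra, square roots of power series with constant term $1$ are unique if we require constant term $1$. This proves (9).

The operation $\psi$ replaces $\zeta_j$ by $4\zeta_j+\zeta_j^2$. Taylor's formula gives
$$\psi b_k\equiv4^kb_k+4^{k-1}\sum_j\zeta_j^2\,\frac{\partial b_k}{\partial\zeta_j}\pmod{F^{k+2}}.$$
Now (10) follows from
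$$\sum_j\zeta_j^2\frac{\partial b(u)}{\partial\zeta_j}=\frac{b(u)}2\sum_j\Big(\frac{\zeta_j}{1-u\zeta_j}-\zeta_j\Big)=b'(u)-b_1b(u).\qquad∎$$

**Proof of Theorem A(1).** Put $d_k=\operatorname{rk}(y^k)$ and $\tilde d_k=\operatorname{rk}(b_k)$. These vanish for $k=0$, since the unit object is a skyscraper sheaf. They vanish for $k>g$ by (8).

The $d_k$ are integers, and $\operatorname{rk}(P^n)=\sum_k\binom nk\chi^{n-k}d_k$. This gives the formula for $Z_P$. Applying $\operatorname{rk}$ to (9) gives the formula for $\tilde Z_P$. The $\tilde d_k$ are integers because they are related to the numbers $\operatorname{rk}(S^nP)$ by an integral unitriangular matrix.

Finally,
$$f_P=\sum_{k=1}^gd_k\,t^{k-1}(1-\chi t)^{g-k},\qquad \tilde f_P=\sum_{k=1}^g\tilde d_k\,t^{k-1}(1-t)^{2g-2k}.$$
The degree bounds and the functional equation hold term by term. ∎

**Proof of Corollary C(1).** Write
$$\xi^m+\xi^{-m}-2=\sum_{k=1}^mC_{mk}(\xi+\xi^{-1}-2)^k,$$
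where $C_{mk}\in\mathbb Z$ and $C_{mm}=1$. Let $\mathsf p_m$ be the power sums in the ring of symmetric functions over $\mathbb Q$. Define $\tau_k$ recursively by $\mathsf p_m=\chi+\sum_kC_{mk}\tau_k$. The $\tau_k$ generate this ring, and $\tau_k$ has degree at most $k$.

Evaluation at $V$ sends $\tau_k$ to $\frac12\sum_j\zeta_j^k$ modulo $J$, hence into $F^k$. Write the Schur function $s_\alpha$ as a polynomial in the $\tau_k$, giving $\tau_k$ weight $k$. By (8), deleting the monomials of weight greater than $g$ does not change the rank. What remains has degree at most $g$, so it is a linear combination of the $s_\beta$ with $|\beta|\le g$. The empty partition contributes rank zero. ∎

**Proof of Theorem B, except for the equality $\deg\Phi=2g$.** Let $\ell$ have level at most $m$. By Lemma 1 and its proof, $\ell(f)$ for $f\in R(G)$ depends only on the Taylor terms of $f\circ\exp$ of degree at most $2m$.

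By reductivity, $\operatorname{Sym}^n(\mathfrak g)^G$ is dual to the degree $n$ part of $\mathbb C[\mathfrak g]^G$. So there is $p\in\operatorname{Sym}(\mathfrak g)^G$ of degree at most $2m$ such that
$$\ell(f)=\big(p(\partial)(f\circ\exp)\big)(0),\tag{11}$$
where $p(\partial)$ is the associated constant coefficient differential operator on $\mathfrak g$. Let $z\in U(\mathfrak g)^G$ be the symmetrization of $p$. Applied to the character of $W$, formula (11) reads $\ell(W)=\operatorname{tr}(z\mid W)$.

If $W$ is irreducible, then $z$ acts on it by a scalar. By the Harish-Chandra isomorphism this scalar is $\Phi(\lambda+\varrho)$, for a Weyl-invariant polynomial $\Phi$ of degree at most $2m$. The degree $2m$ part of $\Phi$ is the restriction to $\mathfrak t^*$ of the degree $2m$ part $p_{2m}$ of $p$.

Every dominant weight of $G^0$ occurs as such a $\lambda$, and these weights are Zariski dense in $\mathfrak t^*$. Since $\ell(W)=\ell(W^\vee)$, the polynomial $\Phi$ is even.

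By (8), all this applies to $\operatorname{rk}$ with $m=g$. For the Betti numbers, take $T=(A,L^{-1})$. They are fixed linear combinations of the coefficients of $\rho_T\sigma W\in\mathbb C[s]$. For $w\in F^gR(A)$, the polynomial $\rho_T\sigma w$ has degree less than $g$ and lies in $F^g\mathbb C[s]=s^g\mathbb C[s]$, so it is zero. Thus the Betti numbers have level at most $g-1$. ∎

## 6. Two identities

We now compute, to first order, the failure of $\sigma$ to commute with products and with $\psi$. Fix $1\le i\le g$. For $c_T>0$ and $w\in R(A)$ put
$$E_T(w)=\gamma_i(\iota_T\sigma D_Tw)=\pi_T^*\gamma_{i-c_T}(\sigma D_Tw)\in H_{2i}(A,\mathbb C).$$

**Lemma 6.** *Let $K\in\mathcal R(A)$ with $w=\operatorname{cl}K\in R(A)$. Suppose that for each $T\ne0$ there is $n_T\in R(A_T)$ such that $\rho_TK-s^{c_T}n_T$ is congruent modulo $F^{i+1}$ to a polynomial in $s$ of degree less than $c_T$. Then*
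$$\gamma_i(K)=\gamma_i(\sigma w)+\sum_{T\ne0}\gamma_i(\iota_T\sigma n_T),$$
*and only finitely many terms of the sum are nonzero.*

*Proof.* Decompose $K$ as in (6). We show by induction on $c_T$ that
$$N_T\equiv n_T \pmod{F^{i+1-c_T}}.$$
For $0<U<T$, the induction hypothesis and Proposition 4(a) give
$$s^{c_U}\rho_{T/U}\sigma N_U\equiv s^{c_U}\rho_{T/U}\sigma n_U\pmod{F^{i+1}}.$$
By Lemma 3(b), the right side has degree less than $c_U+(c_T-c_U)=c_T$. So does $\rho_T\sigma w$. By (7), $s^{c_T}(N_T-n_T)$ is therefore congruent modulo $F^{i+1}$ to a polynomial of degree less than $c_T$. Now (5) completes the induction.

By (3) and Proposition 4(b), it follows that $\gamma_i(\iota_T\sigma N_T)=\gamma_i(\iota_T\sigma n_T)$. It remains to apply $\gamma_i$ to the finite sum (6). ∎

Let $a_T$ be the Euler characteristic of the coefficient of $s$ in $\rho_T\sigma y$. By Lemma 3(b), $a_T=0$ when $c_T=1$.

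**Proposition 7.** *For $w\in F^{i-1}R(A)$,*
$$\gamma_i(\sigma(yw))=\gamma_1(P)*\gamma_{i-1}(\sigma w)-\sum_{c_T\ge2}a_TE_T(w),\tag{12}$$
$$\gamma_i(\sigma\psi w)=4^i\gamma_i(\sigma w)+4^{i-2}\sum_{c_T\ge2}(c_T-1)E_T(w).\tag{13}$$
*Both sums have finitely many nonzero terms.*

*Proof.* Fix $T\ne0$ and put $c=c_T$. By Lemma 3(b), Proposition 4(a) and (5),
$$\rho_T\sigma w=\sum_{j<c}s^jw_j,\qquad w_j\in F^{i-1-j}R(A_T),\quad w_{c-1}=D_Tw.$$

For (12), take $K=\sigma y\cdot\sigma w$, so that $\operatorname{cl}K=yw$. We have $\rho_T\sigma y\equiv y_T+a_Ts\pmod{F^2}$ for some $y_T\in R(A_T)$. Hence
$$\rho_TK\equiv(y_T+a_Ts)\sum_{j<c}s^jw_j\pmod{F^{i+1}},$$
and Lemma 6 applies with $n_T=a_TD_Tw$.

Moreover $\gamma_0(\sigma y)=0$ and $\gamma_1(\sigma y)=\gamma_1(P)$, while $\gamma_j(\sigma w)=0$ for $j<i-1$. So (K5) gives $\gamma_i(K)=\gamma_1(P)*\gamma_{i-1}(\sigma w)$. This proves (12).

For (13), take $K=\psi\sigma w$. Then $\operatorname{cl}K=\psi w$ and $\gamma_i(K)=4^i\gamma_i(\sigma w)$. Also
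$$\rho_TK=\sum_{j<c}(4s-s^2)^j\,\psi w_j .$$
The terms $s^m\psi w_j$ with $m\ge j+2$ lie in $F^{i+1}$. Among the others, the only one of degree at least $c$ is
$$-(c-1)4^{c-2}s^c\,\psi w_{c-1}.$$
By Lemma 2, $\psi w_{c-1}\equiv4^{i-c}w_{c-1}\pmod{F^{i-c+1}}$. So Lemma 6 applies with $n_T=-(c-1)4^{i-2}D_Tw$, and gives (13). ∎

## 7. The order of the poles

Fix a translation-invariant Kähler form $\theta$ on $A$. For $\alpha\in H_{2i}(A,\mathbb C)$ put $\operatorname{vol}\alpha=\int_\alpha\theta^i/i!$. Nondegeneracy enters only through the next lemma.

**Lemma 8.** *Suppose $P$ is nondegenerate. Then there is $\epsilon>0$ such that*
$$\operatorname{vol}(\gamma_1(P)*\alpha)\ge\epsilon\operatorname{vol}\alpha$$
*for every class $\alpha$ of an effective cycle of pure dimension less than $g$.*

*Proof.* Represent $\gamma_1(P)$ by an effective cycle $C=\sum_jC_j$, with the $C_j$ irreducible curves.

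*Step 1: no nonzero invariant holomorphic $1$-form vanishes on all the $C_j$.*

Suppose otherwise. Then the sets $C_j-C_j$ generate a proper abelian subvariety. So there is a simple quotient $\pi:A\to A'\ne0$, with connected kernel, such that $\pi_*\gamma_1(P)=0$. By nondegeneracy, some simple summand $P'$ of $P$ is not supported in a fibre of $\pi$. By effectivity, $\pi_*\gamma_1(P')=0$.

For general $L$, the complex $Q=R\pi_*(P'\otimes L)$ is a semisimple perverse sheaf by (K1) and (K3). It satisfies
$$\chi(Q)=\chi(P')>0,\qquad\gamma_1(Q)=0.$$

We first show that $Q$ has no skyscraper summand for general $L$. The cycle $CC(Q)$ depends only on stalkwise Euler characteristics, so it is independent of $L$. Hence only finitely many points $a\in A'$ can support such a summand. For each of them, let $\jmath:Y=\pi^{-1}(a)\to A$ be the inclusion. Base change, and (K3) applied to the perverse cohomology sheaves of $\jmath_*\jmath^!P'$, give for general $L$
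$$\operatorname{Hom}(\delta_a,Q)=H^0(Y,\jmath^!P'\otimes L)=H^0(Y,{}^pH^0(\jmath^!P')\otimes L).$$
But ${}^pH^0(\jmath^!P')$ is the largest subobject of $P'$ supported on $Y$, which is zero. So $Q$ has no skyscraper summand.

Put $g'=\dim A'$. If $g'=1$, then $\gamma_1(Q)=0$ says that $Q$ has finite support. Hence $Q=0$, a contradiction.

Let $g'\ge2$, and let $Z\subsetneq A'$ be a subvariety of positive dimension. The Gauss map of $\mathbb P\Lambda_Z$ is finite. Indeed, the Liouville form vanishes on every subvariety of the conic Lagrangian $\Lambda_Z$. A curve in the fibre over $[\omega]$ would thus give a curve in $A'$ on which $\omega$ vanishes. This is impossible, since every curve generates the simple abelian variety $A'$.

So $H$ is ample on $\mathbb P\Lambda_Z$. Since $\operatorname{pr}$ is nonconstant, the effective class $\operatorname{pr}_*(H^{g'-2}\cap[\mathbb P\Lambda_Z])$ is nonzero. By (2) and $\gamma_1(Q)=0$, no such $\Lambda_Z$ occurs in $CC(Q)$.

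Thus $Q$ is a shifted local system outside a finite set. As $g'\ge2$, this local system extends to $A'$. Since $Q$ is semisimple without skyscraper summands, $Q$ is the shift of this extension. Hence $\chi(Q)=0$, again a contradiction.

*Step 2: the volume estimate.*

Let $v_a$ be a unit tangent vector to $C_j$ at a smooth point $a$. By Step 1 and compactness of the unit sphere, there is $\epsilon>0$ such that
$$\sum_j\int_{C_j}|\langle v_a,n\rangle|^2\,d\mathrm{vol}(a)\ge\epsilon$$
for every unit vector $n\in\operatorname{Lie}A$.

Let $Z\subsetneq A$ be a subvariety. Pulling back $\theta^{\dim Z+1}/(\dim Z+1)!$ along the addition maps $C_j\times Z\to A$ gives
$$\operatorname{vol}([C]*[Z])=\int_Z\sum_j\int_{C_j}\|v_a^{\perp}\|^2\,d\mathrm{vol}(a)\,d\mathrm{vol}(a'),$$
where $v_a^\perp$ is the component of $v_a$ orthogonal to $T_{a'}Z$. Taking $n$ orthogonal to $T_{a'}Z$ shows that the inner sum is at least $\epsilon$. ∎

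Call a linear form on $R(A)$ *positive* if it is real and nonnegative on the class of every clean semisimple perverse sheaf.

**Lemma 9.** *Let $\ell$ be positive of level at most $m$, where $m\geq 0$. Then $\ell(b_m)\ge0$. If $m\ge1$ and $\ell(b_m)=0$, then $\ell(b_{m-1})\ge0$ and $\ell(yb_{m-1})\ge0$.*

*Proof.* By (9),
$$\sum_{n\geq0}\ell(S^nP)\,t^n=(1-t)^{-\chi}\sum_{k=0}^m\ell(b_k)\Big(\frac{t}{(1-t)^2}\Big)^k .$$
The left side has nonnegative coefficients. So the $\ell(b_k)$ are real, and letting $t\to1^-$ shows that the last nonzero one, if there is one, is positive. In particular $\ell(b_m)\geq0$.

Now suppose $\ell(b_m)=0$. For $N\ge0$, the form $w\mapsto\ell([P]^Nw)$ is also positive of level at most $m$. Since $[P]^N\equiv\chi^N+N\chi^{N-1}y\pmod{F^2}$, this form vanishes on $b_m$. Hence it is nonnegative on $b_{m-1}$, that is,
$$\chi\,\ell(b_{m-1})+N\,\ell(yb_{m-1})\ge0\qquad\text{for all }N\geq0.$$
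Take $N=0$, and then let $N\to\infty$. ∎

Put $\ell_i(w)=\operatorname{vol}\gamma_i(\sigma w)$. By (K6) and Proposition 4(b), $\ell_i$ is positive of level at most $i$.

**Proposition 10.** *If $P$ is nondegenerate, then $\ell_i(b_i)>0$ for $0\le i\le g$.*

*Proof.* We have $\ell_0(b_0)=1$. Let $1\le i\le g$ and assume $\ell_{i-1}(b_{i-1})>0$.

For this $i$, put $e_T=\operatorname{vol}E_T$. This form is positive by Lemma 3(b) and (K6). It has level at most $i-1$: if $w\in F^i$, then $D_Tw\in F^{i-c_T+1}$ by Proposition 4(a) and (5), so $E_T(w)=0$ by Proposition 4(b). Lemma 9 therefore gives $e_T(b_{i-1})\ge0$.

Evaluate $\ell_i(\psi b_{i-1})$ once by (10) and once by (13). Comparing the results and dividing by $4^{i-2}$ gives
$$i\,\ell_i(b_i)=12\,\ell_i(b_{i-1})+\ell_i(yb_{i-1})+\sum_{c_T\ge2}(c_T-1)\,e_T(b_{i-1}).\tag{14}$$

By Lemma 9, $\ell_i(b_i)\ge0$. Suppose that $\ell_i(b_i)=0$. By Lemma 9 again, every term on the right of (14) is then nonnegative, so every term vanishes. In particular $\ell_i(yb_{i-1})=0$, and $e_T(b_{i-1})=0$ whenever $c_T\ge2$. Now (12) yields
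$$\operatorname{vol}\big(\gamma_1(P)*\gamma_{i-1}(\sigma b_{i-1})\big)=0.\tag{15}$$

On the other hand, consider the form
$$w\mapsto\operatorname{vol}\big(\gamma_1(P)*\gamma_{i-1}(\sigma w)\big)-\epsilon\,\ell_{i-1}(w).$$
It is positive by Lemma 8, and it has level at most $i-1$. By Lemma 9, the left side of (15) is at least $\epsilon\,\ell_{i-1}(b_{i-1})>0$. This is a contradiction. ∎

**End of the proofs of Theorems A and B.** Let $P$ be nondegenerate. Since $\ell_g=\operatorname{vol}([A])\cdot\operatorname{rk}$, Proposition 10 gives $\tilde d_g=\operatorname{rk}(b_g)>0$.

Let $p$ be as in (11) for $\ell=\operatorname{rk}$. The function $b_g$ vanishes to order at least $2g$ at the identity and has nonzero rank, so $p_{2g}\ne0$. By Chevalley's restriction theorem, $\deg\Phi=2g$. This completes Theorem B.

It remains to prove $d_g>0$. Let $\mathfrak k$ be the Lie algebra of a maximal compact subgroup of $G^0$ adapted to $\mathfrak t$, and put $\mathfrak p=\sqrt{-1}\,\mathfrak k$. For every dominant weight $\lambda$,
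$$p_{2g}(\lambda)=\lim_{n\to\infty}n^{-2g}\,\Phi(n\lambda+\varrho)\ge0,$$
because ranks are nonnegative. By homogeneity and continuity, $p_{2g}\ge0$ on the closed dominant chamber. Every element of $\mathfrak p^*$ is conjugate to an element of this chamber. So $p_{2g}$ is nonnegative on $\mathfrak p^*$, and it is not identically zero there.

Since $V$ is faithful, the quadratic form $\kappa(X)=\operatorname{tr}(X^2\mid V)$ is positive definite on $\mathfrak p$. Let $\nu$ be the Gaussian measure on $\mathfrak p^*$ with
$$\int e^{\langle\eta,X\rangle}\,d\nu(\eta)=e^{\kappa(X)/2}.$$
It has positive density. We have $b_1(\exp X)=\kappa(X)/2+O(|X|^4)$ and $y\equiv b_1\pmod J$. Hence (11) gives
$$d_g=\operatorname{rk}(b_1^g)=p_{2g}(\partial)\,(\kappa/2)^g=g!\,\big(p_{2g}(\partial)e^{\kappa/2}\big)(0)=g!\int p_{2g}\,d\nu>0.$$
Both $d_g$ and $\tilde d_g$ are integers, so both are at least $1$. The pole orders and asymptotics follow from Theorem A(1). ∎

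**Proof of Corollary C(2).** Extracting the coefficient of $t^n$ in Theorem A(1) gives
$$\operatorname{rk}(S^nP)=\binom{n+\chi-1}{n}\sum_{k=1}^g\tilde d_k\,\frac{(\chi-1)!}{(2k+\chi-1)!}\prod_{j=0}^{k-1}\big(n(n+\chi)-j(j+\chi)\big).$$
Since $\tilde d_g\ne0$, the sum is a polynomial of degree exactly $g$ in $n(n+\chi)$. It vanishes at $n=0$, so it vanishes for at most $g-1$ positive integers $n$. For every other $n\geq1$, the sheaf $S^nP$ has positive generic rank and hence support $A$. ∎

## References

[AMSS] P. Aluffi, L. Mihalcea, J. Schürmann, C. Su, *Positivity of Segre–MacPherson classes*, arXiv:1902.00762.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[CMSSY] S. Cappell, L. Maxim, J. Schürmann, J. Shaneson, S. Yokura, *Characteristic classes of symmetric products of complex quasi-projective varieties*, J. Reine Angew. Math., doi:10.1515/crelle-2014-0114.

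[Kr1] T. Krämer, *Characteristic classes and Hilbert–Poincaré series for perverse sheaves on abelian varieties*, arXiv:1406.5835.

[Kr2] T. Krämer, *Characteristic cycles and the microlocal geometry of the Gauss map, II*, arXiv:1807.01929.

[KW] T. Krämer, R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties*, J. Algebraic Geom. 24 (2015), 531–568.

[Mo] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules*, Mem. Amer. Math. Soc. 185 (2007).

[Sa] C. Sabbah, *Polarizable twistor D-modules*, Astérisque 300 (2005).

[Sch] C. Schnell, *Holonomic D-modules on abelian varieties*, Publ. Math. Inst. Hautes Études Sci. 121 (2015), 1–55.

[We] R. Weissauer, *Degenerate perverse sheaves on abelian varieties*, arXiv:1204.2247.
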